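\documentclass[runningheads,a4paper,envcountsame,envcountsect]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,mathtools,paralist}
\numberwithin{equation}{section}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\spnewtheorem{assumption}[theorem]{Assumption}{\bfseries}{\rmfamily}
\spnewtheorem{notation}[theorem]{Notation}{\bfseries}{\rmfamily}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{expl}[theorem]{Example}{\bfseries}{\rmfamily}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{\rmfamily}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\MB}{\mathbf{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mk}{\mathord{\$}}
\newcommand{\st}{\operatorname{st}}

\title{Burnside Monads, Noncounting Classes, and Brzozowski's Problem for Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
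\titlerunning{Brzozowski's Problem for Trees}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Brzozowski's problem asks whether the Burnside equation $x^n=x^{n+m}$ divides
words into regular languages. The answer is known to be positive for $n\geq 3$.
We prove the corresponding theorem for finite ranked trees, with $x$ ranging
over contexts, for all $n\geq 7$ and $m\geq 1$. It follows that the free
algebras of the associated monad are residually finite, have a decidable word
problem, and form exactly the isolated points of its profinite monad. For $m=1$
every class is definable in first-order logic.
\end{abstract}

\section{Introduction}

A set of equations can be read in two ways. In universal algebra it presents a
variety, or equivalently a finitary monad. In language theory it presents a
pseudovariety of finite algebras, and by Reiterman's theorem~\cite{Reiterman}
the natural free objects are then profinite. Following Boja\'nczyk's proposal to
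base language theory on monads~\cite{Bojanczyk}, Chen, Ad\'amek, Milius and
Urbat~\cite{CAMU} constructed these objects uniformly, as the \emph{profinite
monad} of a given monad. Their construction does not say how much is lost in
passing to finite algebras. In the best case nothing is lost, and every single
element of a free algebra is recognised by a finite one.

The classical instance of this question is Brzozowski's problem on noncounting
classes~\cite{Brzozowski}: is every class of the congruence on words generated
by $x^n=x^{n+1}$, or more generally by $x^n=x^{n+m}$, a regular language? These
equations are basic because every finite monoid satisfies one of them, and every
finite aperiodic monoid satisfies one with $m=1$. Positive answers were given by
de Luca and Varricchio~\cite{dLV} for $n\geq5$ and $m=1$, and for all $m$ by
McCammond~\cite{McCammond} ($n\geq6$), do Lago~\cite{doLago} ($n\geq4$) and
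Guba~\cite{Guba} ($n\geq3$). See~\cite{doLagoSimon} for a survey.

For trees the role of the monoid is played by contexts. Every finite tree
automaton satisfies, for some $n$ and $m$, the equations
\begin{equation}\label{eq:burnside}
  p^n t = p^{n+m}t \qquad\text{for all contexts $p$ and trees $t$},
\end{equation}
and the case $m=1$ gives the aperiodic tree languages of Thomas~\cite{Thomas}.
Facts about aperiodic word languages need not survive this step. For example,
aperiodicity no longer implies first-order definability~\cite{Heuter}.

Our main result (Theorem~\ref{thm:main}) is that for $n\geq7$, all $m\geq 1$ and
every finite signature, the classes of the congruence generated by
\eqref{eq:burnside} are regular tree languages. More precisely, the trees in one
class have only finitely many subtrees up to equivalence. Hence the finite
algebras satisfying \eqref{eq:burnside} have the same equational theory as all
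such algebras, and this theory is decidable. For $m=1$ every class is
first-order definable, although aperiodic languages in general are not. We know
of no earlier result of this kind for a signature with a symbol of arity at
least two.

A tree can be read as a word along each of its branches, and pumping along one
branch changes the letters seen along the others. We use the Strahler number,
which \eqref{eq:burnside} preserves, to select one path in each tree. Pumping
along the other branches then imposes new relations at the end of the selected
word, and these do not follow from $x^n=x^{n+m}$ (Example~\ref{ex:core}). We show
that the old and new relations together form a confluent rewriting system. The
idea of deleting periods, and of shortening a rule when another rule overlaps
it, is taken from do Lago's productions and cuts~\cite{doLago}. The lemma which
limits this shortening is a weak form of a theorem of Mignosi, Restivo and
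Salemi~\cite{MRS}. We prove all that we need from these sources.

We do not obtain the best conceivable bound on $n$. For trees the cases
$3\leq n\leq6$ are left open. Nor do we settle the equation $x^2=x^3$, which is
the remaining case of Brzozowski's original problem for words~\cite{PS}.

\section{Preliminaries}

In this section we fix our terminology for trees, monads and periodic words.

\begin{notation}
We fix a finite signature $\Sigma$, a finite set $X$ of generators, and integers
$n,m\geq1$. A \emph{tree} is a $\Sigma$-term over $X$, where generators are
treated as symbols of arity $0$. An \emph{elementary context} is an expression
\[ f(t_1,\dots,t_{i-1},\Box,t_{i+1},\dots,t_k) \]
with $f\in\Sigma$ and trees $t_j$, called its \emph{side trees}. A
\emph{context} is a word of elementary contexts, read from the root to the hole
$\Box$. We write $pt$ for the result of putting the tree $t$ into the hole of
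the context $p$.
\end{notation}

A \emph{translation} of a $\Sigma$-algebra is a composite of unary maps, each
obtained by fixing all arguments but one of a basic operation. The algebras in
which $g^n=g^{n+m}$ for every translation $g$ form a variety.

\begin{defn}
The \emph{Burnside monad} $\MB=(B,\eta,\mu)$ on $\Set$ is the free-algebra monad
of this variety. Thus $BX$ is the algebra of trees modulo the least equivalence
relation $\sim$ such that
\[ ep^nt\sim ep^{n+m}t \qquad\text{for all contexts $e,p$ and trees $t$}. \]
The class of $t$ is denoted by $[t]$.
\end{defn}

\begin{rem}\label{rem:profinite}
The profinite monad of $\MB$ assigns to $X$ the Stone space $\hat BX$, the
cofiltered limit of all finite quotient algebras of $BX$;
see~\cite[Section~3]{CAMU}. The canonical map $\iota\colon BX\to\hat BX$ has
dense image. For each finite quotient $h\colon BX\to Q$, the limit projection
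$h^+\colon \hat BX\to Q$ is continuous and satisfies $h^+\cdot\iota=h$.
\end{rem}

A nonempty word is \emph{primitive} if it is not a power of a shorter word. The
words $uv$ and $vu$ are \emph{conjugate}. We write $x^\omega$ and $x^\Z$ for the
one-sided and the two-sided infinite repetition of $x$. \emph{Positions} are the
gaps between letters, including the ends of the word. They are numbered by
integers, and in $x^\Z$ a copy of $x$ starts at position $0$. A \emph{cube of
period $k$} is a word $y^3$ with $|y|=k\geq1$.

\begin{defn}
Let $x$ be primitive. A position of $x^\Z$ is a \emph{left stop} if no cube of
period less than $|x|$ starts there, and a \emph{right stop} if no such cube ends
there. The \emph{span} of a finite prefix $u$ of $x^\omega$ is
\[ \|u\|_x=j-i, \]
where $i$ is the largest left stop with $i\leq0$ and $j$ is the least right stop
with $j\geq|u|$.
\end{defn}

Stops of both kinds exist by Lemma~\ref{lem:stop} in the Appendix and its mirror
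image. Both sets of stops are invariant under shifting by $|x|$. This gives the
following properties at once.

\begin{lemma}\label{lem:span}
Let $x$ be primitive and let $u$ be a finite prefix of $x^\omega$.
\begin{enumerate}[(a)]
\item $|u|\leq\|u\|_x<|u|+2|x|$.
\item If $u=u'o$ with $|o|\leq2|x|$, then $\|u'\|_x\geq\|u\|_x-2|x|$.
\item If $u=u'o$ and every proper prefix of $u$ of length at least $|u'|$ ends
with a cube of period less than $|x|$, then $\|u'\|_x=\|u\|_x$.
\item If $u=ou'$ and every proper suffix of $u$ of length at least $|u'|$ starts
with a cube of period less than $|x|$, then $\|u'\|_{x'}=\|u\|_x$, where $x'$ is
the conjugate of $x$ with $xo=ox'$.
\end{enumerate}
\end{lemma}

\section{Rewriting Periodic Words}\label{sec:words}

In this section we build the rewriting system that will be applied to trees in
Section~\ref{sec:trees}. The three propositions below are proved in
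Appendix~\ref{app:proofs}.

\begin{assumption}\label{asm}
From now on $n\geq7$. In this section $A$ is an alphabet, possibly infinite, and
$\equiv$ is the congruence on $A^*$ generated by $p^n\equiv p^{n+m}$ for all
$p\in A^*$. Moreover, $\approx$ is an equivalence relation on $A^*$ which
contains $\equiv$ and for which $u\approx v$ implies $wu\approx wv$.
\end{assumption}

A relation $u\approx v$ may be used only at the right end of a word. To keep
track of this we take a new symbol $\mk$, and for $u\in A^*$ we call $u$ a
\emph{plain} word and $u\mk$ a \emph{marked} word. We write $u\simeq v$ for
$u\equiv v$, and $u\mk\simeq v\mk$ for $u\approx v$. The relation $\simeq$ is
preserved by all concatenations whose results are plain or marked words.

\begin{defn}\label{def:rules}
Roots and plain rules are defined together by induction on~$|x|$.
\begin{enumerate}[(a)]
\item A primitive word $x$ is a \emph{root} if $x^\Z$ has no factor $y^mv$ such
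that $(y,v)$ is a plain rule and $|y|<|x|$.
\item A \emph{plain rule} is a pair $(x,u)$, where $x$ is a root and $u$ is a
finite prefix of $x^\omega$ with
\[ \|u\|_x\geq n|x| \quad\text{and}\quad x^mu\equiv u. \]
\item A \emph{marked rule} is a pair $(x,u\mk)$, where $x$ is a root and $u$ is a
finite prefix of $x^\omega$ with
\[ \|u\|_x\geq (n-2)|x| \quad\text{and}\quad x^mu\approx u. \]
\end{enumerate}
A rule $(x,s)$ of either kind rewrites a marked word by replacing a factor
$x^ms$ with $s$.
\end{defn}

\begin{rem}\label{rem:rules}
\begin{enumerate}[(a)]
\item Roots and plain rules do not depend on $\approx$. Every conjugate of a root
is a root.
\item Every rule $(x,u)$ or $(x,u\mk)$ satisfies $|u|>(n-4)|x|\geq3|x|$ by
Lemma~\ref{lem:span}(a). This is the reason for assuming $n\geq7$.
\item Rewriting shortens a word. It preserves the $\simeq$-class of the word and
the set of letters occurring in it.
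\end{enumerate}
\end{rem}

\begin{proposition}\label{prop:generate}
The congruence $\equiv$ is generated by the pairs $(x^mu,u)$, where $(x,u)$
ranges over the plain rules.
\end{proposition}

\begin{proposition}\label{prop:confluent}
The rewriting system is confluent. Thus every marked word rewrites to a unique
irreducible word, its \emph{normal form}.
\end{proposition}

\begin{proposition}\label{prop:suffixes}
Let $w\mk$ be irreducible. There are only finitely many irreducible words $z\mk$
such that $yz\mk$ has normal form $w\mk$ for some $y\in A^*$.
\end{proposition}

For an arbitrary relation $\approx$ the rules need not generate $\approx$. We
shall see that they do account for all equivalences between trees.

\section{Brzozowski's Problem for Trees}\label{sec:trees}

In Section~\ref{sec:spines} we associate a word with each tree. In
Section~\ref{sec:finiteness} we show that the normal form of this word is an
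invariant of $\sim$ and deduce the main theorem.

\subsection{Spines and cores}\label{sec:spines}

Recall the \emph{Strahler number} $\st(t)$ of a tree, see e.g.~\cite{ELS}. A leaf
has number $0$. If $d$ is the maximum of $\st(t_1),\dots,\st(t_k)$, then
$f(t_1,\dots,t_k)$ has number $d$ if this maximum is attained once, and $d+1$
otherwise. The Strahler number of a node is that of the subtree at this node.

\begin{lemma}\label{lem:strahler}
Let $p$ be a nonempty context and $t$ a tree.
\begin{enumerate}[(a)]
\item $\st(p^2t)$ exceeds the Strahler number of every side tree of $p$.
\item If $\st(t)$ exceeds the Strahler number of every side tree of $p$, then
$\st(pt)=\st(t)$.
\item Equivalent trees have the same Strahler number.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be a side tree of $p$. Then $\st(pt)\geq\st(s)$. So in $p^2t$ the node of
the upper copy of $p$ that carries $s$ has two children of number at least
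$\st(s)$, which proves (a). Part (b) is clear from the definition. Together they
give $\st(p^nt)=\st(p^{n+m}t)$. Since $\st(es)$ depends only on $e$ and $\st(s)$,
part (c) follows.
\end{proof}

\begin{notation}
From now on $A$ is the alphabet of all formal expressions
\[ f(\tau_1,\dots,\tau_{i-1},\Box,\tau_{i+1},\dots,\tau_k)
   \qquad\text{with $f\in\Sigma$ and $\tau_j\in BX$.} \]
The monoid $A^*$ acts on $BX$ by translations, and $u\equiv v$ implies
$u\tau=v\tau$. For every $\kappa\in BX$ the relation
\[ u\approx_\kappa v \quad\text{iff}\quad u\kappa=v\kappa \]
therefore satisfies Assumption~\ref{asm}.

Replacing side trees by their classes turns a context $p$ into a word
$\bar p\in A^*$. Conversely, we fix one tree in each class, and write
$\langle w\rangle$ for the context obtained from $w\in A^*$ by using these trees
as side trees.
\end{notation}

A node has at most one child with the same Strahler number. Hence the nodes of
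$t$ with number $\st(t)$ form a path that starts at the root.

\begin{defn}
This path is the \emph{spine} of $t$. Write $t=p\,f(t_1,\dots,t_k)$, where the
displayed symbol $f$ labels the last node of the spine. The \emph{spine word} of
$t$ is $w_t=\bar p$, and the \emph{core} of $t$ is the tuple
\[ c_t=(f,[t_1],\dots,[t_k]). \]
We put $\kappa_t=[f(t_1,\dots,t_k)]$. This class is determined by $c_t$, and
$[t]=w_t\kappa_t$.
\end{defn}

\begin{rem}\label{rem:offspine}
By Lemma~\ref{lem:strahler}(c), replacing the subtree at a node off the spine by
an equivalent tree changes neither the core nor the spine word.
\end{rem}

\begin{expl}\label{ex:core}
Spine words of equivalent trees need not be related by $\equiv$. Let $f$ be binary
and let $c$ be a constant.
\begin{enumerate}[(a)]
\item Put $a=f(\Box,f(c,c))$. For $k\geq2$ the spine of $a^kc$ ends at the subtree
$a^2c$. So the equivalent trees $a^nc$ and $a^{n+m}c$ have the spine words
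$\bar a^{\,n-2}$ and $\bar a^{\,n-2+m}$.
\item Put $\kappa=[f(c,c)]$, $a=f(\Box,[c])$ and $b=f([c],\Box)$. Since
$\kappa=a[c]=b[c]$, every word $w$ satisfies both
\[ (wa)^{n-1}w\approx_\kappa(wa)^{n-1+m}w
   \quad\text{and}\quad
   (wb)^{n-1}w\approx_\kappa(wb)^{n-1+m}w. \]
Thus the same core can complete a power along either of its branches.
\end{enumerate}
\end{expl}

\subsection{The finiteness theorem}\label{sec:finiteness}

\begin{proposition}\label{prop:invariant}
Two trees $s$ and $t$ are equivalent iff $c_s=c_t$ and the words $w_s\mk$ and
$w_t\mk$ have the same normal form with respect to $\approx_{\kappa_t}$.
\end{proposition}

\begin{proof}
Write $s\bowtie t$ for the stated condition. It is an equivalence relation. If
$s\bowtie t$, then $[s]=w_s\kappa_t=w_t\kappa_t=[t]$ by
Remark~\ref{rem:rules}(c). For the converse we must show that
$ep^nt\bowtie ep^{n+m}t$ for all contexts $e,p$ and trees $t$.

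\begin{enumerate}[(a)]
\item By Lemma~\ref{lem:strahler}(a), in both trees the side trees of all copies
of $p$ lie off the spine. By Remark~\ref{rem:offspine} we may thus assume that
$p=\langle w\rangle$ for some $w\in A^*$. By Proposition~\ref{prop:generate} the
words $w^n$ and $w^{n+m}$ are connected by a sequence of plain rules, applied in
either direction. So it suffices to prove $es_1\bowtie es_2$ for
\[ s_1=\langle x^mu\rangle t\quad\text{and}\quad s_2=\langle u\rangle t, \]
where $(x,u)$ is a plain rule and $e$ and $t$ are again arbitrary.

\item We have $s_1\sim s_2$ because $x^mu\equiv u$. Hence $\st(s_1)=\st(s_2)$, and
the hole of $e$ lies on the spine of $es_1$ iff it lies on the spine of $es_2$.
If it does not, Remark~\ref{rem:offspine} applies. Assume that it does.

\item Write $u=u'o$ with $|o|=2|x|$, and put $r=\langle o\rangle t$. The word $o$
is the square of a conjugate of $x$. By Lemma~\ref{lem:strahler}(a), $\st(r)$
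exceeds the Strahler number of every side tree of $\langle x\rangle$. So
$\st(s_1)=\st(s_2)=\st(r)$ by Lemma~\ref{lem:strahler}(b), and both spines pass
through the root of $r$. Therefore $es_1$ and $es_2$ have the same core $c_r$,
and their spine words are
\[ \bar e\,x^mu'w_r\quad\text{and}\quad\bar e\,u'w_r. \]

\item The spine of $r$ cannot enter a side tree of $\langle o\rangle$, since
these have smaller Strahler number. So either $o$ is a prefix of $w_r$, or $w_r$
is a prefix of $o$. In the first case the plain rule $(x,u)$ rewrites the first
spine word to the second. In the second case $v=u'w_r$ is a prefix of $u$, and
Lemma~\ref{lem:span}(b) gives $\|v\|_x\geq(n-2)|x|$. Moreover,
\[ x^mv\kappa_r=[s_1]=[s_2]=v\kappa_r. \]
Thus $(x,v\mk)$ is a marked rule for $\approx_{\kappa_r}$, and it rewrites
$\bar ex^mv\mk$ to $\bar ev\mk$.
\end{enumerate}
In both cases the normal forms agree by Proposition~\ref{prop:confluent}.
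\end{proof}

\begin{notation}
For a tree $t$ we put
\[ D(t)=\{\,[r] : \text{$r$ is a subtree of some $s\sim t$}\,\}\subseteq BX. \]
\end{notation}

\begin{theorem}[Brzozowski's problem for trees]\label{thm:main}
Let $n\geq7$ and $m\geq1$. For every tree $t$ the set $D(t)$ is finite, and there
is a finite quotient $h\colon BX\to Q$ under which no other element has the same
image as $[t]$. In particular, $[t]$ is a regular tree language.
\end{theorem}

\begin{proof}
We show that $D(t)$ is finite by induction on $\st(t)$. Put $\kappa=\kappa_t$ and
let $w\mk$ be the normal form of $w_t\mk$ with respect to $\approx_\kappa$. Let
$r$ be a subtree of some $s\sim t$. By Proposition~\ref{prop:invariant} we have
$c_s=c_t$, and $w_s\mk$ has normal form $w\mk$.

\begin{enumerate}[(a)]
\item Suppose that the root of $r$ is on the spine of $s$. Then $w_s=yw_r$ for
some $y$, and $[r]=w_r\kappa=z\kappa$, where $z\mk$ is the normal form of
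$w_r\mk$. By confluence $yz\mk$ has normal form $w\mk$.
Proposition~\ref{prop:suffixes} leaves finitely many possibilities for $z$, and
hence for $[r]$.

\item Otherwise $r$ is a subtree of a tree $r'$ whose root is off the spine but
has its parent on the spine. The class $[r']$ occurs in the core $c_t$ or in a
letter of $w_s$. By Remark~\ref{rem:rules}(c) the letters of $w_s$ are those of
$w$. So $[r']$ belongs to a finite set that depends only on $t$. Since
$\st(r')<\st(s)=\st(t)$, each of the finitely many sets $D(r')$ is finite by
induction, and $[r]$ lies in one of them.
\end{enumerate}

Thus $D(t)$ is finite. If $f(\tau_1,\dots,\tau_k)$ lies in $D(t)$, then so does
each $\tau_i$. Hence identifying all elements of $BX\setminus D(t)$, and no
others, defines a congruence of $BX$. The quotient $Q$ is finite, and $[t]$ forms
a congruence class on its own because $[t]\in D(t)$.
\end{proof}

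\section{Applications and Examples}

We keep the assumption $n\geq7$. We first describe how the Burnside monad sits
inside its profinite monad.

\begin{corollary}\label{cor:profinite}
The map $\iota\colon BX\to\hat BX$ is injective, and its image is the set of
isolated points. In particular, an equation between $\Sigma$-terms holds in all
finite $\MB$-algebras iff it holds in all $\MB$-algebras.
\end{corollary}

\begin{proof}
Given $\tau=[t]$, choose $h$ as in Theorem~\ref{thm:main}. The set
$U=(h^+)^{-1}(h(\tau))$ is open and $\iota^{-1}(U)=\{\tau\}$. So $\iota$ is
injective. The open set $U\setminus\{\iota(\tau)\}$ misses the dense image of
$\iota$ and is therefore empty. Thus $\iota(\tau)$ is isolated. Conversely, a
dense set contains every isolated point. Finally, if an equation $s=t$ over $X$
fails in some $\MB$-algebra, then $[s]\neq[t]$, so it fails in $Q$.
\end{proof}

\begin{corollary}
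The relation $\sim$ is decidable. Given a tree $t$, one can compute a finite tree
automaton accepting $[t]$.
\end{corollary}

\begin{proof}
The first claim follows by McKinsey's argument~\cite{McKinsey}. The relation
$\sim$ is recursively enumerable by definition. One can test whether a finite
$\Sigma$-algebra is a $\MB$-algebra by computing its monoid of translations. So
by Corollary~\ref{cor:profinite} the complement of $\sim$ is recursively
enumerable too.

For the second claim, enumerate the homomorphisms $h$ from the algebra of trees
onto finite $\MB$-algebras $Q$. Let $U$ be the set of elements of $Q$ that some
translation sends to $h(t)$. For each $q\in U$ choose a tree $r_q$ with
$h(r_q)=q$. Test whether
\[ f(r_{q_1},\dots,r_{q_k})\sim r_q
   \qquad\text{whenever } q=f(q_1,\dots,q_k)\in U, \]
where $f$ ranges over $\Sigma\cup X$. If all tests succeed, induction on trees
gives $s\sim r_{h(s)}$ whenever $h(s)\in U$, so that $h^{-1}(h(t))=[t]$. The tests
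do succeed for the quotient constructed in Theorem~\ref{thm:main}. Hence the
search terminates.
\end{proof}

We next consider first-order logic on trees, with the ancestor order, the $i$-th
child relations and a predicate for each label.

\begin{corollary}
If $m=1$, every class $[t]$ is first-order definable.
\end{corollary}

\begin{proof}
A node has Strahler number at least $d+1$ iff it or one of its descendants has two
children of number at least $d$. So each fixed Strahler number is first-order
definable, and so is the spine of the trees with that number.

We argue by induction on $d=\st(t)$. Let $A_0$ be the finite set of letters of
$w_t$, and put
\[ K=\{\,w\in A_0^* : w\kappa_t=[t]\,\}. \]
By Proposition~\ref{prop:invariant} and Remark~\ref{rem:rules}(c), a tree $s$
lies in $[t]$ iff $\st(s)=d$, $c_s=c_t$ and $w_s\in K$. All classes occurring in
$c_t$ or in a letter of $A_0$ have Strahler number less than $d$. By induction,
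relativising formulas to subtrees, we can express that $c_s=c_t$ and that a node
of the spine carries a given letter of $A_0$.

The language $K$ is recognised by the monoid of translations of the finite algebra
$Q$ of Theorem~\ref{thm:main}. This monoid satisfies $g^n=g^{n+1}$. By the
theorems of Sch\"utzenberger~\cite{Schutzenberger} and of McNaughton and
Papert~\cite{MP}, a word language recognised by a finite aperiodic monoid is
first-order definable. Interpreting a formula for $K$ on the spine, without its
last node, completes the definition of $[t]$.
\end{proof}

\begin{expl}
Let all symbols of $\Sigma$ be unary and let $|X|=1$. Then $BX$ is the free monoid
on $\Sigma$ modulo $x^n=x^{n+m}$, and $D(t)$ is the set of right divisors of
$[t]$. So Theorem~\ref{thm:main} contains the theorem for words with $n\geq7$.
This case also shows that some lower bound on $n$ is needed. For $n=2$ and
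suitable large $m$ these monoids can contain infinite groups~\cite{doLagoGroups},
and an element of such a group has infinitely many right divisors.
\end{expl}

\section{Conclusions and Future Work}

For $n\geq7$ we have shown that every element of a finitely generated free
Burnside algebra of trees is recognised by a finite algebra. The proof rests on
the invariance of the Strahler number and on a rewriting system that admits extra
relations at the end of a word.

The bound $7$ arises as follows. Up to two periods of a power can lie inside the
core, overlaps cost less than one period at each end, and three periods must
remain for stops to exist. It is natural to ask whether Guba's bound $n\geq3$
holds for trees. By Example~\ref{ex:core}(a), a proof along our lines would have
to handle marked rules that retain a single period.

A second question concerns other monads of algebraic language theory, such as
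those of unranked forests and of idempotent semirings. A third is whether the
theorem persists when the hole of $p$ in \eqref{eq:burnside} may occur several
times. The Strahler number is then no longer invariant, so the spine would need a
replacement.

\appendix

\section{Combinatorial toolkit}

By the theorem of Fine and Wilf~\cite{FW}, a word of length at least $k+\ell$
with periods $k$ and $\ell$ has period $\gcd(k,\ell)$. We use the following
immediate consequence.

\begin{lemma}\label{lem:fw}
If $x$ is primitive, every factor of $x^\Z$ with a period $k<|x|$ has length less
than $|x|+k$.
\end{lemma}

The next two lemmas are elementary relatives of the results in~\cite{MRS}.

\begin{lemma}\label{lem:stop}
Let $x$ be primitive of length $\ell$, and let $x^3$ start at position $P$ of a
finite or infinite word.
\begin{enumerate}[(a)]
\item At some position in $(P,P+\ell]$ no cube of period less than $\ell$ starts.
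\item If this occurrence of $x^3$ is not followed by the first letter of $x$, then
no cube of period $\ell$ starts at a position in $(P,P+\ell]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cube of period $\ell$ starting in $(P,P+\ell]$ contains the letters following
the positions $P+2\ell$ and $P+3\ell$, so these letters are equal. This proves
(b).

We prove (a) by induction on $\ell$. A cube of period less than $\ell$ starting
in $(P,P+\ell]$ lies inside $x^3$. Otherwise it would share at least $2\ell$
letters with $x^3$, contrary to Lemma~\ref{lem:fw}. So it suffices to find a left
stop in $x^\Z$.

If $x^\Z$ has no cube of period less than $\ell$, every position will do.
Otherwise choose a factor $y^3$ with $y$ primitive and $|y|<\ell$ as large as
possible. By Lemma~\ref{lem:fw} the period $|y|$ cannot continue forever to the
right. Replacing $y$ by a conjugate, we may thus assume that $y^3$ is not followed
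by the first letter of $y$. By induction and (b) there is a position at which no
cube of period at most $|y|$ starts. Every cube begins with the cube of a
primitive word, so by the choice of $|y|$ this position is a left stop.
\end{proof}

\begin{lemma}\label{lem:bounded}
Consider a finite word that has no factor $p^{n+m}$ with $p$ nonempty. If at each
of $N$ consecutive positions a cube of period at most $\ell$ starts, then
$N\leq(n+m)\ell^2$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Let $P$ be the first
of the $N$ positions at which no cube of period less than $\ell$ starts. If there
is none, the induction hypothesis applies. Otherwise at most $(n+m)(\ell-1)^2$ of
the positions precede $P$, and the cube of a primitive word of length $\ell$
starts at $P$.

Slide this cube to the right for as long as the period $\ell$ continues. It then
starts at a position $P'<P+(n+m-3)\ell$. By Lemma~\ref{lem:stop} some position in
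$(P',P'+\ell]$ is not among our $N$ positions. Hence
\[ N\leq(n+m)(\ell-1)^2+(n+m)\ell\leq(n+m)\ell^2, \]
as claimed.
\end{proof}

\section{Detailed proofs}\label{app:proofs}

We repeatedly use two facts about a prefix $v$ of $y^\omega$. The word $v$ is both
a prefix and a suffix of $y^mv$, and deleting any $m|y|$ consecutive letters from
$y^mv$ leaves $v$.

\begin{proof}[Proposition~\ref{prop:generate}]
Let $\equiv'$ be the congruence generated by the plain rules. It is contained in
$\equiv$ by definition. We prove $p^n\equiv'p^{n+m}$ by induction on $|p|$.

If $p$ is empty there is nothing to prove. If $p$ is a power of a shorter word,
the claim follows from the claim for that word. If $p$ is a root, then $(p,p^n)$
is a plain rule. So let $p$ be primitive, and let $p^\Z$ contain an occurrence of
$y^mv$, where $(y,v)$ is a plain rule with $|y|<|p|$. By Lemma~\ref{lem:fw},
\[ |y^mv|<|p|+|y|. \]
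In the first three cases below we find words $g,q,h$ with $|q|<|p|$ and
$p^k\equiv'gq^kh$ for all $k\geq2$. The claim for $p$ then follows from the claim
for $q$.

\begin{enumerate}[(a)]
\item The occurrence lies inside one copy of $p$. Then $p\equiv'q$ for a shorter
word $q$.

\item The occurrence contains a whole copy of $p$, say $y^mv=lpr$. Then
$|lr|<|y|$. The word $p$ has period $|y|$, and $|p|>(m+1)|y|$ because
$|v|>3|y|$. So we can write $p=gq=qh$ with $|g|=|h|=m|y|$ and $|q|>|y|$. Both $p$
and $q$ end with $l$ and start with $r$, and $lpr\equiv'v=lqr$. Replacing the
inner copies of $p$ one at a time gives
\[ p^k\equiv'pq^{k-2}p=gq^kh. \]

\item We have $y^mv=lr$, where $l$ is a proper suffix and $r$ a proper prefix of
$p$, and $|r|\geq m|y|$. Write $p=gq$ with $|g|=m|y|$. Then $lp\equiv'lq$, so
$pp\equiv'pq$. Hence
\[ p^k\equiv'pq^{k-1}=gq^k. \]

\item We have $y^mv=lr$ as in (c), but $|r|<m|y|$. Then $|l|>|v|$, so $l=vl'$ for
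some $l'$, and
\[ l=vl'\equiv'y^mvl'=lrl'. \]
Since $p$ ends with $l$, this gives $p\equiv'prl'$. Let $\tilde p$ be the
conjugate of $p$ with $pr=r\tilde p$. Then for all $k\geq1$,
\[ p^k\equiv'p^krl'=r\tilde p^{\,k}l'. \]
In $\tilde p^{\,\Z}$ our occurrence ends at a boundary between two copies of
$\tilde p$. So $\tilde p$ falls under (a) or (b), which yields
$\tilde p^{\,n}\equiv'\tilde p^{\,n+m}$. The claim for $p$ follows.
\end{enumerate}
These cases are exhaustive.
\end{proof}

\begin{proof}[Proposition~\ref{prop:confluent}]
Rewriting shortens words. By Newman's lemma~\cite{Newman} it thus suffices to
show that the results of any two steps from one word have a common descendant.

Let the steps use rules $(x,s)$ and $(y,\sigma)$ with $|y|\leq|x|$, where
$s\in\{u,u\mk\}$ and $\sigma\in\{v,v\mk\}$. Let $I$ and $J$ be the intervals of
letters occupied by $x^mu$ and $y^mv$, and let $O$ be the factor occupying
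$I\cap J$. If $O$ is empty, the two steps commute. If $|O|\geq|x|+|y|$, then
$|x|=|y|$ by Lemma~\ref{lem:fw}, and the factor occupying $I\cup J$ has period
$|x|$. Both steps delete $m|x|$ consecutive letters from this factor, so their
results coincide.

Assume from now on that $0<|O|<|x|+|y|$. Remark~\ref{rem:rules}(b) has two
consequences. First, $|O|<|u|$, so $I\not\subseteq J$. Second,
\begin{equation}\label{eq:shorter}
 |O|>|v|\quad\text{implies}\quad|y|<|x|.
\end{equation}
In particular, as $x$ is a root,
\begin{equation}\label{eq:nested}
 J\subseteq I\quad\text{implies that $\sigma$ is marked.}
\end{equation}

\begin{enumerate}[(a)]
\item Suppose that $J$ ends no earlier than $I$. Then $O$ is a prefix of $y^mv$,
and $u=u_0O$ for some $u_0$. If $s$ is marked, then $I$ reaches the end of the
word, so $J\subseteq I$ and $O=y^mv$, and $\sigma$ is marked by
\eqref{eq:nested}. Whether or not $s$ is marked, both steps therefore take place
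within the factor $x^mu_0y^m\sigma$. They turn it into
\[ u_0y^m\sigma\quad\text{and}\quad x^mu_0\sigma. \]
The first word rewrites to $u_0\sigma$. We show that the second does too.

If $|O|\leq|v|$, then $s$ is plain and $O$ is a prefix of $v$. So $u_0\sigma$
starts with $u$, and the rule $(x,u)$ applies.

If $|O|>|v|$, then $u_0v$ is a prefix of $u$. Every prefix of $u$ of length at
least $|u_0v|$ ends with more than $3|y|$ letters of $O$, hence with a cube of
period $|y|$. By \eqref{eq:shorter} and Lemma~\ref{lem:span}(c) we get
$\|u_0v\|_x=\|u\|_x$. Moreover,
\[ x^mu_0\sigma\simeq x^mu_0y^m\sigma\simeq u_0y^m\sigma\simeq u_0\sigma. \]
If $\sigma$ is plain, then so is $s$, and the span is at least $n|x|$. If $\sigma$
is marked, the span is at least $(n-2)|x|$. In either case $(x,u_0\sigma)$ is a
rule, and it performs the required step.

\item Suppose that $J$ ends before $I$ does. Then $\sigma=v$ is plain, so by
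\eqref{eq:nested} the interval $J$ starts before $I$. Write
\[ y^mv=rO,\qquad s=Os_0,\qquad x^ms=Os_1. \]
Both steps take place within the factor $rx^ms=y^mvs_1$. They turn it into
\[ rs=y^mvs_0\quad\text{and}\quad vs_1. \]
The first word rewrites to $vs_0$. Again we show that the second does too.

If $|O|\leq|v|$, then $v=r'O$ for some $r'$. The rule $(x,s)$ rewrites
$vs_1=r'x^ms$ to $r's=vs_0$.

If $|O|>|v|$, write $O=ov$ and $u=ou'$, and let $x'$ be the conjugate of $x$ with
$xo=ox'$. Then $vs_1=x'^{\,m}vs_0$. The word $vs_0$ is $u'$ if $s$ is plain and
$u'\mk$ if $s$ is marked. Every suffix of $u$ of length at least $|u'|$ starts
with more than $3|y|$ letters of $O$, hence with a cube of period $|y|$. By
\eqref{eq:shorter} and Lemma~\ref{lem:span}(d) we get $\|u'\|_{x'}=\|u\|_x$.
Moreover,
\[ vs_1\simeq y^mvs_1=rx^ms\simeq rs=y^mvs_0\simeq vs_0. \]
So $(x',vs_0)$ is a rule of the same kind as $(x,s)$, and it performs the
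required step.
\end{enumerate}
This proves confluence.
\end{proof}

\begin{proof}[Proposition~\ref{prop:suffixes}]
Let $z\mk$ be irreducible and let $yz\mk$ have normal form $w\mk$. All letters of
$z$ occur in $w$, so it suffices to prove
\begin{equation}\label{eq:bound}
 |z|\leq|w|+(n+m)|w|^2.
\end{equation}

\begin{enumerate}[(a)]
\item Let $v\mk$ be irreducible and $a\in A$. If $av\mk$ is reducible, a rule
applies at its left end. Then $av=x^mv'$, where $x$ is a root and $v'$ starts
with $x^3$. The word $v'$ is a suffix of $v$, so $v'\mk$ is irreducible.

Now start from $z$, add the letters of $y$ from right to left, and normalise
after each letter. This gives a sequence of words that begins with $z$ and, by
confluence, ends with $w$. Each term arises from the previous term $v$ either as
$av$ or as a suffix $v'$ of the kind just described.

\item Let $z=z_0,z_1,\dots,z_k$ be the terms that are shorter than all earlier
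terms. Then $|z_k|\leq|w|$, so we may assume $k\geq1$. Every term from $z_{j-1}$
up to, but excluding, $z_j$ ends with $z_{j-1}$. The step that produces $z_j$
therefore shows that
\[ z_{j-1}=e_jz_j, \]
where $e_j$ is a suffix of $x_j^m$ for a root $x_j$, and $z_j$ starts with
$x_j^3$. Thus $z=e_1\cdots e_kz_k$. Put $P_j=|e_1\cdots e_j|$ and $P_0=0$. A cube
of period $|x_j|$ starts at every position of $z$ in $[P_{j-1},P_j]$.

\item Let $\ell$ be the maximum of the lengths $|x_j|$, and let $j$ be the last
index that attains it. A cube of period less than $\ell$ starts at every position
in $(P_j,P_k]$. Since $x_j^3$ starts at $P_j$, Lemma~\ref{lem:stop}(a) gives
$P_k<P_j+\ell$. Hence $|z_k|>2\ell$, and so $\ell<|w|$.

\item The word $z$ has no factor $p^{n+m}$ with $p$ nonempty. Otherwise, by
Propositions~\ref{prop:generate} and~\ref{prop:confluent}, the irreducible word
$z\mk$ would be the normal form of a shorter word. A cube of period at most
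$\ell$ starts at every position in $[0,P_k]$, so Lemma~\ref{lem:bounded} gives
$P_k\leq(n+m)\ell^2$.
\end{enumerate}
Since $|z|=P_k+|z_k|$, this proves \eqref{eq:bound}.
\end{proof}

\end{document}
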